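\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Jj}{\mathcal J}
\DeclareMathOperator{\Hom}{Hom}

\title{Symmetric differentials and the geography of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the geography problem for surfaces with big cotangent bundle, up to
finitely many pairs of invariants. Every pair of integers $(K^2,\chi)$ with
$2\chi-6\le K^2\le 7\chi-987$ is realized by a simply connected minimal
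surface of general type whose cotangent bundle is big. Hence for
$\chi\ge987$ bigness puts no restriction on the Chern numbers.

We also prove a bigness criterion for non-isotrivial fibrations in which
every smooth rational curve in a fibre makes a positive contribution. It gives
explicit surfaces on the Noether line that have a big cotangent bundle
although their genus $2$ pencil is semistable.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth minimal complex surface of general type. Its cotangent
bundle $\Omega_X$ is \emph{big} if $h^0(X,S^k\Omega_X)$ has the largest
possible order of growth, namely $k^3$. Bogomolov \cite{Bo} showed that this
happens when $c_1^2>c_2$, that is, when $K_X^2>6\chi(\Oo_X)$, and deduced that
such a surface contains only finitely many rational and elliptic curves. By
Noether's inequality, the remaining surfaces lie in the region
\begin{equation}\label{eq:region}
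  2\chi-6\le K^2\le 6\chi .
\end{equation}
The geography problem asks which pairs in this region are the invariants of a
surface with big cotangent bundle. The question is mainly of interest for
regular surfaces, since a fibration whose base and fibre have genus at least
$2$ always has a big cotangent bundle.

One approach, begun by Bogomolov and de Oliveira \cite{BdO}, uses the
singularities of the canonical model to force $H^1(X,S^k\Omega_X)$ to be
large. It was developed by Roulleau and Rousseau \cite{RR}, by Bruin, Thomas
and V\'arilly-Alvarado \cite{BTV}, and by Asega, de Oliveira and Weiss
\cite{AOW}. The possible slopes have recently been studied by Brotbek, de
Oliveira and Rousseau \cite{BOR} and by L\"u and Xu \cite{LX}. The paper
\cite{BOR} is the closest to ours. It treats both maximal and minimal growth
of symmetric differentials, and it recalls the expectation that surfaces with
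$K^2<2\chi$ should have none. Our main result concerns the individual pairs
$(K^2,\chi)$.

\begin{thm}\label{t:main}
Let $K^2$ and $\chi$ be integers such that
\[
  2\chi-6\le K^2\le\max\{4\chi-43,\ 7\chi-987\}.
\]
Then there is a simply connected minimal surface of general type $X$ with
$K_X^2=K^2$, $\chi(\Oo_X)=\chi$ and $\Omega_X$ big.
\end{thm}

For $\chi\ge987$ this covers all of \eqref{eq:region}. Together with
Bogomolov's theorem it gives the following.

\begin{cor}\label{c:geo}
For every minimal surface of general type $Y$ with $\chi(\Oo_Y)\ge987$ there is
a minimal surface of general type $X$ with the same Chern numbers and with
$\Omega_X$ big. If $Y$ is simply connected, then $X$ can be taken simply
connected.
\end{cor}

Since $K^2\le9\chi$, only finitely many pairs escape this statement.

\medskip

The symmetric differentials in Theorem \ref{t:main} come from a pencil with
five fibres that have no reduced component. Such a fibre need not be a
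multiple fibre, so it need not contribute to the fundamental group. This idea
is due to Campana \cite{Ca1,Ca2}, and hyperelliptic examples were constructed
by Stoppino \cite{St}. We claim no novelty for it, nor for particular examples
of small slope that follow from it. What has to be shown is that these fibres
can be imposed while both invariants are prescribed. We do this with a single
equation,
\[
  y^2=q\,(pA^3+q^2rB^3),
\]
on a Hirzebruch surface. The factor $q$ produces the five fibres. The contacts
between the curves $A=0$ and $B=0$ produce non-canonical singularities, which
we use to adjust the invariants, following Persson's method \cite{Pe1}.

\medskip

One may ask whether, at the bottom of the region \eqref{eq:region}, the pencil
must have non-reduced fibres for $\Omega_X$ to be big. Our second result shows
that it need not.

\begin{thm}\label{t:semistable}
Let $m\ge124$ be even and let $X_m$ be the minimal model of
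\begin{equation}\label{eq:Xm}
  y^2=(x^2-1)(x^2-t^m)(x^2-1-t^m).
\end{equation}
Then $K_{X_m}^2=2p_g(X_m)-4=3m-8$, the genus $2$ fibration
$t:X_m\to\PP^1$ is semistable, and $\Omega_{X_m}$ is big.
\end{thm}

The proof views the Kodaira--Spencer class of a general fibre $F$ as the
extension
\begin{equation}\label{eq:KS}
  0\longrightarrow\Oo_F\longrightarrow\Omega_X|_F\longrightarrow
  \Oo_F(K_F)\longrightarrow0 .
\end{equation}
Because this extension does not split, $H^2(S^k\Omega_X)$ vanishes for large
$k$, and it still vanishes after any modification of the sheaf along fibres.
A suitable modification along a rational curve \emph{increases} the Euler
characteristic, and so improves the lower bound for $h^0$
(Proposition \ref{p:criterion}). For a $(-2)$-curve we recover the known
contribution of a node \cite{BTV,AOW}. On $X_m$ the estimate becomes positive
only when rational $(-4)$-curves are counted as well.

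\medskip

Two questions are not answered here. The first concerns the finitely many
pairs in \eqref{eq:region} that Theorem \ref{t:main} omits. They include
$(K^2,\chi)=(5,5)$, the invariants of a quintic surface. We have not tried to
optimize the constants. The second is which deformation classes with given
invariants contain a surface with big cotangent bundle.

\medskip

Section 2 recalls the two properties of fibrations that we need. The double
covers are studied in \S3, and Theorem \ref{t:main} is deduced in \S4.
Section 5 contains the criterion for non-isotrivial fibrations and the proof of
Theorem \ref{t:semistable}.

\paragraph{Notation and conventions.}
Varieties are complex and projective. A fibration has connected fibres, and $F$
denotes a general fibre, its class, or a pull-back of that class. For a rank
$2$ bundle $\Ee$ on a surface, $\PP(\Ee)$ is the bundle of one-dimensional
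quotients and $\xi$ is its tautological class, so that
$\xi^3=c_1^2(\Ee)-c_2(\Ee)$. The bundle $\Ee$ is big if $\xi$ is big.

On the Hirzebruch surface $\FF_e$ we fix disjoint sections $\Sigma_0$ and
$\Sigma\sim\Sigma_0+eF$, with $\Sigma^2=e$. We identify
$\FF_e\setminus\Sigma_0$ with the total space of $\Oo_{\PP^1}(e)$ and write $x$
for the fibre coordinate, so that $\Sigma=\{x=0\}$. A \emph{form} is a
homogeneous polynomial on the base $\PP^1$.

\section{Fibres without reduced components and the bigness of $\Omega_X$}

The first lemma is a special case of Campana's theory of orbifold bases. We
include its short proof.

\begin{lem}\label{l:big}
Let $f:X\to\PP^1$ be a fibration of genus $g\ge2$ on a smooth surface. If five
fibres of $f$ have no component of multiplicity $1$, then $\Omega_X$ is big.
\end{lem}

\begin{proof}
Choose an affine coordinate $t$ so that the five fibres lie over the roots of a
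polynomial $q(t)$ of degree $5$, and put $\eta=f^*\big((dt)^2/q(t)\big)$. At a
general point of a component of multiplicity $\nu\ge2$ of one of these fibres,
$\eta$ is a unit times $z^{\nu-2}(dz)^2$ for a suitable local equation $z$ of
the component. So $\eta$ is regular there. It also vanishes along the fibre
over $\infty$. Hence $\eta$ is a non-zero section of $S^2\Omega_X(-F)$, and
$2\xi-F$ is effective on $\PP(\Omega_X)$.

By \eqref{eq:KS}, the bundle $\Omega_X|_F$ is nef of degree $2g-2>0$. Thus
$\xi$ is big on the general fibre of $\PP(\Omega_X)\to\PP^1$, and $\xi+cF$ is
big for some integer $c>0$. Therefore $(2c+1)\xi=(\xi+cF)+c(2\xi-F)$ is big.
\end{proof}

\begin{lem}\label{l:pi1}
Let $f:X\to\PP^1$ be a fibration on a smooth surface. Assume that in every
fibre the multiplicities of the components have greatest common divisor $1$,
and that some fibre is simply connected. Then $X$ is simply connected.
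\end{lem}

\begin{proof}
For a fibration without multiple fibres the sequence
$\pi_1(F)\to\pi_1(X)\to\pi_1(\PP^1)$ is exact \cite{Xi}. Take $F$ inside a
neighbourhood that retracts onto the simply connected fibre. Then the first map
is trivial.
\end{proof}

\section{The study of the double covers}

Fix $\gamma\in\{1,3\}$ and put $g=3\gamma-1$, so that $g$ is $2$ or $8$. Let
$e,s,h,j$ be integers satisfying
\begin{equation}\label{eq:conditions}
  s\ge8,\qquad h\ge0,\qquad d:=2e-h\ge0,\qquad 0\le j\le\gamma d .
\end{equation}
This section proves the following statement.

\begin{pro}\label{p:family}
Put $n=(g+1)e+2s$. There is a simply connected smooth surface $X$ with $K_X$
nef, $\Omega_X$ big, and
\begin{equation}\label{eq:invariants}
\begin{aligned}
  \chi(\Oo_X)&=\frac g2\,(n-2)+1-\frac{g^2}{4}\,h-j,\\
  K_X^2&=2(g-1)(n-4)-(g-1)^2h-j .
\end{aligned}
\end{equation}
\end{pro}

Write $j=j_1+\dots+j_\gamma$ with $0\le j_i\le d$. Choose a general form $v$ of
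degree $h$, general forms $u_i$ of degree $j_i$, and general forms
$\alpha_i',\beta_i'$ of degree $d-j_i$. Put $\alpha_i=u_i\alpha_i'$ and
$\beta_i=u_i\beta_i'$, and set
\[
  A=\prod_{i=1}^\gamma(x^2+\alpha_iv),\qquad
  B=\prod_{i=1}^\gamma(x^2+\beta_iv).
\]
These equations define curves in $|2\gamma\Sigma|$ on $\FF_e$, both disjoint
from $\Sigma_0$. Next choose general forms $q,p,r$ of degrees $5$, $2s-5$ and
$2s-15$. Consider the curves
\[
  \Delta'=\{pA^3+q^2rB^3=0\},\qquad \Delta=\Delta'+\{q=0\}.
\]
Then $\Delta\in|2L|$, where $L=(g+1)\Sigma+sF$. Let $\overline X\to\FF_e$ be
the double cover branched along $\Delta$.

We first describe the non-canonical singularities that will occur. Let
$\kappa\ge2$ be even, and give $x,t,y$ the weights $1,2,\kappa+1$. A
\emph{point of type $T_\kappa$} is a singularity
\[
  y^2=\Phi(x^2,t)+(\text{terms in $x,t$ of weight}>2\kappa+2),
\]
where $\Phi$ is a squarefree homogeneous polynomial of degree $\kappa+1$ with
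$\Phi(1,0)\,\Phi(0,1)\ne0$.

\begin{lem}\label{l:T}
A point of type $T_\kappa$ has geometric genus $\kappa^2/4$. It has a
resolution with a single exceptional curve $Z$, with $Z^2=-1$ and discrepancy
$1-\kappa$. The functions $x$ and $t$ vanish along $Z$ to orders $1$ and $2$.
\end{lem}

\begin{proof}
Perform the weighted blow-up. The exceptional curve is
\[
  Z=\{y^2=\Phi(x^2,t)\}\subset\PP(1,2,\kappa+1).
\]
It is quasi-smooth. The weights are pairwise coprime, and $Z$ avoids the two
singular points of the weighted plane. So the blow-up is a resolution, and the
orders of $x$ and $t$ are their weights. We have
$Z^2=-(2\kappa+2)/(2(\kappa+1))=-1$, and the discrepancy is
$(\kappa+4)-1-(2\kappa+2)=1-\kappa$.

The geometric genus of a semi-quasi-homogeneous hypersurface singularity is the
number of monomials whose weight is at most the degree minus the sum of the
weights \cite{MT}. Here these are the $x^at^b$ with $a+2b\le\kappa-2$. Their
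number is $1+3+\dots+(\kappa-1)=\kappa^2/4$.
\end{proof}

\begin{lem}\label{l:sing}
The surface $\overline X$ has one point of type $T_g$ over each root of $v$ and
one point of type $T_2$ over each root of $u_1\cdots u_\gamma$. These points
lie over $\Sigma$, and at each of them $t$ is a local coordinate on the base.
All other singularities of $\overline X$ are of type $D_4$ or $E_7$.
\end{lem}

\begin{proof}
Let $p$ and $r$ vary. By Bertini's theorem, $\Delta'$ is smooth outside the
finite set $\{A=qB=0\}$. It meets the fibres $q=0$ only where $A=0$. So only
the following points have to be examined.

(a) \emph{The points $A=q=0$.} Since $q$ is general, $A$ and $q$ are local
coordinates there, and $p,r,B$ are units. The curve $q(pA^3+q^2rB^3)=0$ has a
singularity of type $E_7$.

(b) \emph{The points $A=B=0$ with $x\ne0$.} They lie over simple roots of the
forms $\alpha_i'-\beta_i'$ and $\alpha_i-\beta_l$, $i\ne l$. By generality,
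exactly one factor of $A$ and one factor of $B$ vanish at such a point, and the
two curves are transversal. Thus $A,B$ are local coordinates and $p,q,r$ are
units. The singularity is of type $D_4$.

(c) \emph{The points $x=v=0$.} Take $t=v$ as a local coordinate on the base.
Up to a non-zero constant, the part of lowest weight of the equation of
$\Delta$ is
\[
  p(0)\prod_i\big(x^2+\alpha_i(0)t\big)^3
  +q(0)^2r(0)\prod_i\big(x^2+\beta_i(0)t\big)^3 .
\]
The two products are coprime homogeneous polynomials of degree $3\gamma=g+1$ in
$(x^2,t)$. A general member of the pencil they span is squarefree and is
divisible by neither $x^2$ nor $t$. So the point is of type $T_g$.

(d) \emph{The points $x=u_i=0$.} Only the $i$-th factors of $A$ and $B$ vanish
there. With $t=u_i$, their parts of lowest weight are $x^2+at$ and $x^2+bt$
with $a\neq b$. The argument of (c) shows that the point is of type $T_2$.
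\end{proof}

Let $X$ be the surface obtained by resolving the points of type $T_\kappa$ as
in Lemma \ref{l:T} and resolving the other singularities minimally. Denote by
$\mu:X\to\FF_e$ and $f:X\to\PP^1$ the induced maps. The fibration $f$ has genus
$g$. Put
\[
  M=K_{\FF_e}+L=(g-1)\Sigma+(s+e-2)F .
\]
The usual formulas for double covers give
\begin{equation}\label{eq:double}
  K_{\overline X}^2=2M^2=2(g-1)(n-4),\qquad
  \chi(\Oo_{\overline X})=2+\tfrac12L\cdot M=\frac g2\,(n-2)+1 .
\end{equation}
By Lemma \ref{l:T},
\begin{equation}\label{eq:K}
  K_X\sim\mu^*M-\sum_Z(\kappa_Z-1)Z .
\end{equation}
The sum contains $h$ curves with $\kappa_Z=g$ and $j$ curves with $\kappa_Z=2$,
all in different fibres. Each of them lowers $\chi$ by $\kappa_Z^2/4$ and $K^2$
by $(\kappa_Z-1)^2$. This proves \eqref{eq:invariants}. The next three lemmas
complete the proof of Proposition \ref{p:family}.

\begin{lem}\label{l:Xbig}
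The fibres of $f$ over the roots of $q$ have no component of multiplicity $1$.
In particular, $\Omega_X$ is big.
\end{lem}

\begin{proof}
A component of multiplicity $1$ would be met by a local analytic section of
$f$. Along this section a local equation $q(pA^3+q^2rB^3)$ of $\Delta$ would be
a square, so its order at the root of $q$ would be even or infinite.

Now $q$ has order $1$, and $p,r$ are units. If $A$ is a unit along the section,
the order of the equation is $1$. Otherwise $B$ is a unit and $A^3$ has order
at least $3$. Then $pA^3+q^2rB^3$ has order $2$, and the equation has order
$3$. Both cases are impossible. The last assertion follows from
Lemma \ref{l:big}.
\end{proof}

\begin{lem}
The surface $X$ is simply connected.
\end{lem}

\begin{proof}
If a fibre of $\FF_e$ is not contained in $\Delta$, then its strict transform
appears with multiplicity $1$ in the corresponding fibre of $f$. The only
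fibres contained in $\Delta$ are those over the roots of $q$.

Let $G$ be the fibre of $f$ over such a root. It consists of a smooth rational
curve of multiplicity $2$ and of $E_7$-configurations, each attached to that
curve at one point. Hence $G$ is simply connected. At a point $A=q=0$, the
germ of $\Delta'$ meets the fibre of $\FF_e$ with multiplicity $3$. Being part
of the branch curve, it lifts to a germ of curve on $X$ that meets $G$ with
multiplicity $3$. So the greatest common divisor of the multiplicities in $G$
divides both $2$ and $3$. Now apply Lemma \ref{l:pi1}.
\end{proof}

\begin{lem}
The divisor $K_X$ is nef.
\end{lem}

\begin{proof}
Let $C\subset X$ be an irreducible curve.

\emph{First case: $C$ lies in a fibre.} The divisor $M$ is nef, so by
\eqref{eq:K} we may assume that the fibre contains one of the curves $Z$. It
then equals $2Z+R$, where $R$ is the strict transform of the fibre of $\FF_e$.
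We have
\[
  K_X\cdot Z=\kappa_Z-1>0,\qquad K_X\cdot R=2g-2-2(\kappa_Z-1)\ge0 .
\]
The curve $R$ is either irreducible or the sum of two curves exchanged by the
covering involution. Hence $K_X\cdot C\ge0$.

\emph{Second case: $C$ dominates $\PP^1$.} Since $\mu^*\Sigma\ge\sum Z$, the
right-hand side of \eqref{eq:K} is an effective divisor whose horizontal
components lie over $\Sigma$. We also have
\[
  K_X\sim(g-1)\mu^*\Sigma_0+(ge+s-2)F-\sum_Z(\kappa_Z-1)Z .
\]
Each $Z$ has multiplicity $2$ in its fibre, and \eqref{eq:conditions} gives
\[
  2ge=gh+gd\ge(g-1)h+j=\sum_Z(\kappa_Z-1).
\]
So $K_X$ is also numerically equivalent to an effective $\QQ$-divisor whose
horizontal components lie over $\Sigma_0$. The curve $C$ cannot be a component
of both divisors. Hence $K_X\cdot C\ge0$.
\end{proof}

\begin{rem}
By Lemma \ref{l:Xbig} and the Hurwitz formula, a curve of degree $\nu>0$ over
$\PP^1$ has geometric genus at least $1+\nu/4$. So the rational and elliptic
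curves on $X$ are all components of singular fibres of $f$.
\end{rem}

\section{The proof of Theorem \ref{t:main}}

The hypothesis forces $\chi\ge19$, and hence $K^2>0$. A surface with these
invariants and with nef canonical divisor is minimal and of general type. So it
suffices to solve \eqref{eq:invariants} subject to \eqref{eq:conditions}.

\medskip

\emph{First case: $K^2\le4\chi-43$.} Take $g=2$ and $j=0$. The equations
\eqref{eq:invariants} become
\[
  \chi=n-1-h,\qquad K^2=2n-8-h .
\]
Their solution is $h=K^2-2\chi+6$ and $n=\chi+1+h$. By hypothesis,
$0\le h\le2\chi-37$. Let $e$ be the least integer such that $2e\ge h$ and
$e\equiv n \pmod 2$, and put $s=(n-3e)/2$. Then $2e\le h+3$, so
\[
  2s\ge\chi+1+h-\tfrac32(h+3)=\chi-\tfrac12(h+7)\ge15 .
\]
As $s$ is an integer, $s\ge8$. Thus \eqref{eq:conditions} holds.

\medskip

\emph{Second case: $4\chi-42\le K^2\le7\chi-987$.} Here $\chi\ge315$. Take
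$g=8$. The equations \eqref{eq:invariants} become
\[
  \chi=4n-7-16h-j,\qquad K^2=14n-56-49h-j ,
\]
or equivalently
\begin{equation}\label{eq:solve}
  14h=2K^2-7\chi+63-5j,\qquad 4n=\chi+7+16h+j .
\end{equation}
Choose $j\in\{0,\dots,27\}$ with
\[
  j\equiv1-\chi\pmod4,\qquad j\equiv-K^2\pmod7 .
\]
Then \eqref{eq:solve} defines integers $h$ and $n$. The two bounds on $K^2$
give
\[
  0<\chi-156\le14h\le7\chi-1911 .
\]
In particular, $h>0$ and $2h\le\chi-273$.

Let $e$ be the least integer such that $2e\ge h+9$ and $e\equiv n\pmod2$, and
put $s=(n-9e)/2$. Then $d=2e-h\ge9$, so $j\le3d$. Moreover $2e\le h+12$, and
therefore
\[
  8s=4n-36e\ge(\chi+7+16h)-18(h+12)=\chi-2h-209\ge64 .
\]
So \eqref{eq:conditions} holds again, and the theorem follows from
Proposition \ref{p:family}. \qed

\section{Semistable pencils on the Noether line}

Lemma \ref{l:big} says nothing about a pencil with reduced fibres. For such a
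pencil we use the following estimate.

\begin{pro}\label{p:criterion}
Let $f$ be a non-isotrivial fibration of genus $g\ge2$ on a smooth surface $X$.
Let $\Ee\subset\Omega_X$ be a locally free subsheaf that coincides with
$\Omega_X$ outside a finite union $D$ of fibres. Let $C_1,\dots,C_N$ be
distinct smooth rational curves, contained in fibres and disjoint from $D$, no
two of which are tangent. Then
\[
  h^0(S^k\Omega_X)\ \ge\
  \bigg(c_1^2(\Ee)-c_2(\Ee)+\sum_{i=1}^N\frac{8}{(1-C_i^2)^2}\bigg)\frac{k^3}{6}
  -O(k^2).
\]
\end{pro}

\begin{proof}
Let $\pi:P=\PP(\Ee)\to X$ be the projection, and put $a_i=1-C_i^2$. Each $C_i$
is a proper component of a fibre, so $a_i\ge2$.

\emph{Step 1: the modified sheaf.} The quotient
$\Ee|_{C_i}=\Omega_X|_{C_i}\to\Omega_{C_i}$ defines a lift
$\Gamma_i\subset P$ of $C_i$ with $\xi\cdot\Gamma_i=-2$. The lifts are
disjoint because no two of the $C_i$ are tangent. The normal bundle $N_i$ of
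$\Gamma_i$ in $P$ fits in an exact sequence
\[
  0\longrightarrow\Oo_{C_i}(C_i)\otimes\Omega_{C_i}\longrightarrow N_i
  \longrightarrow\Oo_{C_i}(C_i)\longrightarrow0 ,
\]
so $\deg N_i=-2a_i$. Let $\Jj_i$ be the ideal sheaf of $\Gamma_i$, and set
\[
  k_i=\lfloor 2k/a_i\rfloor\le k,\qquad
  \Gg_k=\Oo_P(k\xi)\otimes\prod_i\Jj_i^{k_i}.
\]
Then $h^0(S^k\Omega_X)\ge h^0(S^k\Ee)\ge h^0(\Gg_k)$.

\emph{Step 2: its Euler characteristic.} The quotient $\Oo_P(k\xi)/\Gg_k$ is
filtered by the bundles $S^lN_i^*\otimes\Oo_{\Gamma_i}(k\xi)$ with
$0\le l<k_i$. For fixed $i$ their Euler characteristics add up to
\[
  \sum_{l=0}^{k_i-1}(l+1)(a_il-2k+1)
  =\frac{a_ik_i^3}{3}-kk_i^2+O(k^2)=-\frac{4k^3}{3a_i^2}+O(k^2).
\]
Hence
\begin{equation}\label{eq:chi}
  \chi(\Gg_k)=\Big(\xi^3+\sum_i\frac8{a_i^2}\Big)\frac{k^3}6+O(k^2).
\end{equation}

\emph{Step 3: the vanishing of $H^2(\Gg_k)$ for $k>2g-2$.} Near a point lying
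on exactly one $C_i$, the ideal $\Jj_i$ is generated by a local equation of
$C_i$ and a linear form on the fibres of $\pi$. Since $k_i\le k$, the map
$S^k\Ee\to\pi_*(\Oo_P(k\xi)/\Gg_k)$ is surjective there. So $R^1\pi_*\Gg_k$ has
finite support. By the Leray spectral sequence, $H^2(P,\Gg_k)$ is a quotient of
$H^2(X,\pi_*\Gg_k)$, which is dual to $\Hom(\pi_*\Gg_k,\Oo_X(K_X))$.

The sheaf $\pi_*\Gg_k$ equals $S^k\Omega_X$ outside finitely many fibres. A
non-zero homomorphism $\pi_*\Gg_k\to\Oo_X(K_X)$ would therefore restrict to a
non-zero map
\begin{equation}\label{eq:map}
  S^k(\Omega_X|_F)\longrightarrow\Oo_F(K_F)
\end{equation}
on a general fibre $F$.

As $f$ is not isotrivial, the extension \eqref{eq:KS} does not split. Let $Q$
be a line bundle quotient of $\Omega_X|_F$. If the induced map $\Oo_F\to Q$ is
zero, then $Q=\Oo_F(K_F)$. If it is non-zero, it must vanish somewhere, since
otherwise it would split \eqref{eq:KS}. In both cases $\deg Q\ge1$. The slope
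of $\Omega_X|_F$ is $g-1\ge1$, so all its Harder--Narasimhan slopes are at
least $1$. In characteristic zero it follows that all those of
$S^k(\Omega_X|_F)$ are at least $k$. Thus \eqref{eq:map} is zero for $k>2g-2$.

For these $k$ we get $h^0(\Gg_k)\ge\chi(\Gg_k)$, and \eqref{eq:chi} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:semistable}]
Equation \eqref{eq:Xm} defines a double cover of $\FF_{m/2}$ branched along a
curve in $|6\Sigma|$. Let $X$ be its minimal resolution and
$f:X\to\PP^1$ the genus $2$ fibration given by $t$. The substitution
$(t,x,y)\mapsto(t^{-1},t^{-m/2}x,t^{-3m/2}y)$ preserves the equation, so the
fibres over $0$ and $\infty$ have the same structure. For $t\ne\infty$, the
fibre is singular exactly when two of $1$, $t^m$, $1+t^m$ coincide or one of
them vanishes. This gives the following list.

\begin{itemize}
\item Over $t=0$, and likewise over $\infty$, the curve $y^2=x^2(x^2-1)^2$
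consists of two rational curves meeting in three nodes. At these nodes the
double cover has singularities of types $A_{2m-1}$, $A_{2m-1}$ and $A_{m-1}$.
The fibre of $f$ has $5m$ nodes.

\item Over $t^m=-1$, the curve $y^2=x^2(x^4-1)$ has one node, and the double
cover is smooth there.

\item Over $t^m=1$, the curve $y^2=(x^2-1)^2(x^2-2)$ is irreducible and
rational, with two nodes. Both are singularities of type $A_1$ of the double
cover. The fibre of $f$ consists of a smooth rational $(-4)$-curve and two
$(-2)$-curves, each meeting it transversally in two points. It has four nodes.
\end{itemize}

So $f$ is semistable. It has singular fibres, and hence is not isotrivial. All
singularities of the double cover are canonical, and $K_X$ is the pull-back of
the ample divisor $\Sigma+(m/2-2)F$. Thus $X=X_m$. The formulas
\eqref{eq:double}, with $g=2$, $e=m/2$ and $s=0$, give
\[
  K_X^2=3m-8,\qquad \chi(\Oo_X)=\tfrac32m-1 .
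\]
The Albanese map contracts the fibre over $0$, whose components are rational.
So it contracts every fibre and factors through $\PP^1$. Hence $X$ is regular,
and $K_X^2=2p_g(X)-4$.

Let $D\sim2F$ be the sum of the fibres over $0$ and $\infty$. It is a reduced
divisor with normal crossings. The bundle $\Omega_X(\log D)$ has
\[
  c_1^2=(K_X+2F)^2=3m,\qquad c_2=e(X\setminus D)=m+4m=5m,\qquad c_1\cdot F=2 .
\]
Here $e(X\setminus D)$ equals the number of nodes in the fibres over
$\mathbb C^*$, because $e(\mathbb C^*)=0$. Put
\[
  \Ee=\Omega_X(\log D)\otimes\Oo_X(-D)\subset\Omega_X .
\]
If $\xi_0$ is the tautological class of $\Omega_X(\log D)$, then
\[
  c_1^2(\Ee)-c_2(\Ee)=(\xi_0-2F)^3=\xi_0^3-6\,\xi_0^2\cdot F=-2m-12 .
\]
Apply Proposition \ref{p:criterion} to $\Ee$ and to the components of the
fibres over $t^m=1$. These are $2m$ curves of self-intersection $-2$ and $m$
curves of self-intersection $-4$. The coefficient of $k^3/6$ is
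\[
  -2m-12+2m\cdot\frac89+m\cdot\frac8{25}=\frac{22}{225}\,m-12 ,
\]
which is positive for $m\ge124$. Hence $\Omega_X$ is big.
\end{proof}

\begin{rem}
A horizontal class and the components of the fibres span a lattice of rank
$2+2(5m-2)+2m=12m-2=h^{1,1}(X_m)$. So the $X_m$ have maximal Picard number,
like the Horikawa surfaces that Persson constructed by similar base changes
\cite{Pe2}. Without the $(-4)$-curves the coefficient above would be
$-\frac29m-12$, which is negative for every $m$.
\end{rem}

\end{document}
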